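\documentclass{amsart}

\usepackage[margin=2cm]{geometry}
\usepackage{amssymb,bm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\renewcommand\le\leqslant
\renewcommand\ge\geqslant
\newcommand\eps\varepsilon
\newcommand\sD{\mathcal D}
\newcommand\sF{\mathcal F}
\newcommand\sU{\mathcal U}
\newcommand\V{\mathbb V}
\newcommand\fp{\mathfrak p}
\newcommand\fq{\mathfrak q}
\newcommand\KM{\ensuremath{\bm{\mathsf{KM}}}}
\newcommand\IPC{\ensuremath{\bm{\mathsf{IPC}}}}
\newcommand\brk[1]{\langle#1\rangle}
\DeclareMathOperator{\Up}{Up}
\DeclareMathOperator{\Spec}{Spec}

\title{A Kuznetsov-Muravitsky enrichment preserving the universal theory}
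\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

The calculus \KM\ of Kuznetsov and Muravitsky adds a provability-like modality $\Delta$ to the intuitionistic calculus \IPC; see \cite{KM,Esakia}. Its models, the \emph{\KM-algebras}, are Heyting algebras with an operation $\Delta$ such that
\begin{equation}\label{ax}
x\le\Delta x,\qquad \Delta x\to x=x,\qquad \Delta x\le y\lor(y\to x).
\end{equation}
We call a \KM-algebra an \emph{enrichment} of a Heyting algebra $H$ if it contains $H$ as a Heyting subalgebra. Kuznetsov's theorem \cite{Kuznetsov} says that \KM\ is conservative over every superintuitionistic logic. In algebraic form: every $H$ has an enrichment in the variety $\V(H)$ generated by $H$.

Kuznetsov's argument, written out in full by Muravitsky in \cite{Equi}, removes modal subformul\ae\ from a derivation one at a time. Each removal may double the size, so the bound it gives is exponential. Two algebraic constructions have been proposed since. Muravitsky \cite{Muravitsky} adjoins the missing elements inside the algebra of upper sets of prime filters. Jibladze and E.~Kuznetsov \cite{JK} adjoin them one by one, each time taking a quotient of a subalgebra of a power, and thereby obtain a purely algebraic proof of the theorem. They leave open whether the two constructions give isomorphic algebras.

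In this paper we determine how much of $H$ an enrichment can preserve. We construct, for every Heyting algebra $H$, \emph{an enrichment in which $H$ is existentially closed} (Theorem \ref{main}). So it satisfies every universal sentence true in $H$, even with constants from $H$, and Kuznetsov's theorem holds for universal classes in place of varieties. At the next level, that of $\forall\exists$-sentences, preservation is impossible. The same construction \emph{eliminates $\Delta$ from derivations with only a cubic increase in the number of subformul\ae}, over arbitrary additional $\Delta$-free axioms and rules (Theorem \ref{cubic}).

Our enrichment depends on an ultrafilter, and one would like to have a canonical one. There is a canonical version, which preserves all quasi-identities and has a universal property (Proposition \ref{initial}). But no canonical construction preserves the universal theory: \emph{all actions of a group on Heyting algebras extend to enrichments with the same universal theory if and only if the group is locally finite} (Theorem \ref{groups}). This obstruction also answers the question of \cite{JK}. The two earlier constructions are not isomorphic, because Muravitsky's can leave the variety of $H$, contrary to \cite[Theorem 2.1]{Muravitsky}. This happens in depth $4$ and in no smaller depth.

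The method is to replace $\Delta$, in finitely many terms at once, by a single Heyting polynomial
\[
x\mapsto\bigwedge_{k=1}^N\bigl(t_k\lor(t_k\to x)\bigr),
\]
where $t_1\le\dots\le t_N$ is a chain given by an explicit recursion. A single reduced power then yields the whole enrichment. The idea of replacing $\Delta x$ by a finite meet of elements $y\lor(y\to x)$ is Kuznetsov's, and the use of powers of $H$ and of identities with constants comes from \cite{JK}. The passage from finite approximations to an ultrapower is familiar from Blok's proof of the Blok-Esakia theorem; see \cite{Stronkowski}. The bare existence of an existentially closed embedding can also be extracted from Kuznetsov's substitutions by compactness, although we have not seen this recorded. The polynomial bound and the symmetry properties come from treating all terms simultaneously.

After some inequalities in \S\ref{prelim}, we construct the chain in \S\ref{finite} and the embedding in \S\ref{embedding}. Automorphisms are treated in \S\ref{symmetry}. In \S\ref{relation} we return to the constructions of \cite{Muravitsky} and \cite{JK}.

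\section{Preliminaries}\label{prelim}

Identities, sentences and polynomials are in the language of Heyting algebras, without $\Delta$, unless we say otherwise. A subalgebra $H\subseteq K$ is \emph{existentially closed} in $K$ if every universal sentence with constants from $H$ that holds in $H$ holds in $K$. An algebra is \emph{well-connected} if $x\lor y=1$ implies $x=1$ or $y=1$. It has \emph{depth} at most $n$ if it has no chain of $n+1$ prime filters. This is an equational condition, and it holds in the algebra $\Up(P)$ of upper sets of any poset $P$ without chains of $n+1$ points; see \cite{CZ}.

We write $x\equiv_e y$ for $e\land x=e\land y$. This is a Heyting congruence, so all polynomials respect it. We abbreviate
\[
y\rhd x:=y\lor(y\to x).
\]
This expression is monotone in $x$, and distributivity gives
\begin{gather}
(y\rhd t)\land(t\rhd x)\le t\lor(y\rhd x),\label{trans}\\
z\land(y\rhd x)\le y\rhd(z\land x).\label{strong}
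\end{gather}

As in \cite{JK}, $\sD_a(H)$ is the set of elements \emph{dense over $a$}, that is, of those $d\ge a$ with $d\to a=a$. It is a filter, it contains every $y\rhd a$, and each of its members $d$ equals $d\rhd a$. Thus \eqref{ax} says exactly that $\Delta a$ is the least element of $\sD_a(H)$, and we denote this least element by $\Delta a$ whenever it exists. Elements of $\sD_0(H)$ are called \emph{dense}. Note that $\sD_a(H)\subseteq\sD_0(H)$.

\begin{Lemma}\label{count}
Let $y_1,\dots,y_N\in H$, let $t_0=0$, and let $t_{k+1}=\bigwedge_{i=1}^N(y_i\rhd t_k)$ for $0\le k\le N$. Then $t_{N+1}=1$, and
\[
\bigwedge_{k=0}^N(t_k\rhd x)\le y_i\rhd x\qquad\text{for all $x\in H$ and all $i$.}
\]
\end{Lemma}
\begin{proof}
Define elements $\theta_{i,j}$, to be read ``at least $j$ of $y_1,\dots,y_i$'', by $\theta_{i,0}=1$, $\theta_{0,j}=0$ for $j>0$, and
\[
\theta_{i,j}=\theta_{i-1,j}\lor(y_i\land\theta_{i-1,j-1})\qquad(i,j>0).
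\]
Clearly $\theta_{i,j}=0$ for $j>i$. We show by induction on $i$ that
\begin{equation}\label{threshold}
\theta_{i,j}\le y_h\rhd\theta_{i,j+1}\qquad(1\le h\le i\le N,\ 0\le j\le N).
\end{equation}
For $j=0$ this holds because $y_h\le\theta_{i,1}$. Let $j>0$. If $h=i$, the two joinands of $\theta_{i,j}$ are below $y_i\to\theta_{i,j+1}$ and $y_i$ respectively. If $h<i$, then by the induction hypothesis and \eqref{strong} they are below $y_h\rhd\theta_{i-1,j+1}$ and $y_h\rhd(y_i\land\theta_{i-1,j})$ respectively. This proves \eqref{threshold}. Induction on $k$ now gives $\theta_{N,N+1-k}\le t_k$, so $t_{N+1}=1$.

Put $e=\bigwedge_{k=0}^N(t_k\rhd x)$. For $k\le N$ we have $t_{k+1}\le y_i\rhd t_k$, so \eqref{trans} gives
\[
e\land t_{k+1}\le(e\land t_k)\lor(y_i\rhd x).
\]
Since $t_0=0$ and $t_{N+1}=1$, it follows that $e\le y_i\rhd x$.
\end{proof}

\section{The finite enrichment}\label{finite}

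A \emph{term over $H$} is an expression built from the elements of $H$, regarded as constants, by means of $\land$, $\lor$, $\to$ and $\Delta$. Once $\Delta$ is interpreted by some unary operation on $H$, every term gets a value in $H$. A \emph{fragment} is a finite nonempty set of terms closed under subterms.

\begin{Theorem}\label{local}
Let $\Sigma$ be a fragment over a Heyting algebra $H$, and let $N=|\Sigma|$. There is a chain $0=t_0\le t_1\le\dots\le t_N$ in $H$ with the following property. Put
\[
\Delta_\Sigma x=\bigwedge_{k=0}^N(t_k\rhd x),
\]
and let $v_\Sigma(s)$ be the value of a term $s$ when $\Delta$ is interpreted by $\Delta_\Sigma$. Then for all $x\in H$ and all $s\in\Sigma$,
\[
x\le\Delta_\Sigma x,\qquad\Delta_\Sigma x\to x=x,\qquad\Delta_\Sigma x\le v_\Sigma(s)\rhd x.
\]
\end{Theorem}
\begin{proof}
We would like to apply Lemma \ref{count} to the elements $v_\Sigma(s)$, but these depend on the chain that is to be found. So we build both together. Start from $t_0=0$. Given $t_0,\dots,t_k$, put
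\begin{equation}\label{rec}
\Delta_kx=\bigwedge_{j=0}^k(t_j\rhd x),\qquad t_{k+1}=\bigwedge_{s\in\Sigma}\bigl(v_k(s)\rhd t_k\bigr),
\end{equation}
where $v_k(s)$ is the value of $s$ when $\Delta$ is interpreted by $\Delta_k$. Then $t_k\le t_{k+1}$, $\Delta_\Sigma=\Delta_N$ and $v_\Sigma=v_N$. Since $\Delta_kx\in\sD_x(H)$, the first two of the required conditions hold.

For $j>k$ we have $t_j\rhd x\ge t_{k+1}$. Hence $\Delta_lx\equiv_{t_{k+1}}\Delta_kx$ for $l\ge k$. As $\Delta_k$ is a polynomial, induction on terms gives
\begin{equation}\label{stable}
v_l(s)\equiv_{t_{k+1}}v_k(s)\qquad(l\ge k,\ s\in\Sigma).
\end{equation}
The main point is a second congruence, whose modulus is computed from the later values.

\begin{Lemma}\label{compare}
Let $\nabla$ be a unary operation on $H$ with $\nabla x\in\sD_x(H)$ and $\nabla x\le\Delta_kx$ for all $x$. Let $w(s)$ be the value of $s$ when $\Delta$ is interpreted by $\nabla$, and put
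\[
e=\bigwedge_{s\in\Sigma}\bigl(w(s)\rhd t_k\bigr).
\]
If $w(s)\equiv_{t_k}v_k(s)$ for all $s\in\Sigma$, then $w(s)\equiv_ev_k(s)$ for all $s\in\Sigma$.
\end{Lemma}
\begin{proof}
We use induction on terms. Only a term $\Delta s\in\Sigma$ needs attention. Put $a=w(s)$ and $q=w(\Delta s)=\nabla a$. By the induction hypothesis $v_k(\Delta s)\equiv_e\Delta_ka$. Since $q\le\Delta_ka$, it suffices to show $e\land\Delta_ka\le q$.

By assumption $q\equiv_{t_k}\Delta_kv_k(s)\equiv_{t_k}\Delta_ka$, so $t_k\land\Delta_ka\le q$. Moreover $q\rhd a=q$, because $q$ is dense over $a$. So \eqref{trans} gives
\[
e\land\Delta_ka\le(q\rhd t_k)\land(t_k\rhd a)\le t_k\lor q.
\]
Therefore $e\land\Delta_ka\le(t_k\land\Delta_ka)\lor q=q$.
\end{proof}

To finish the proof of the theorem, fix $k\le N$ and put $e=\bigwedge_{s\in\Sigma}(v_N(s)\rhd t_k)$. By \eqref{stable} we have $e\equiv_{t_{k+1}}t_{k+1}$, that is, $t_{k+1}\le e$. Again by \eqref{stable}, Lemma \ref{compare} applies to $\nabla=\Delta_N$. It gives $t_{k+1}\equiv_ee$, that is, $e\le t_{k+1}$. Thus
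\[
t_{k+1}=\bigwedge_{s\in\Sigma}\bigl(v_N(s)\rhd t_k\bigr)\qquad(0\le k\le N).
\]
Lemma \ref{count}, applied to the $N$ elements $v_N(s)$, now yields $t_{N+1}=1$ and the third condition.
\end{proof}

From now on $\Delta_\Sigma$ and $v_\Sigma$ always refer to the chain \eqref{rec}. Since $t_{N+1}=1$, further steps change nothing: $v_k=v_\Sigma$ for all $k\ge N$.

\begin{Corollary}\label{exact}
Let $H$ be a \KM-algebra, and let $w(s)$ be the value of a term $s$ under its operation $\Delta$. If a fragment $\Sigma$ contains the constant $w(s)$ for each $s\in\Sigma$, then $v_\Sigma=w$ on $\Sigma$.
\end{Corollary}
\begin{proof}
Suppose that $w\equiv_{t_k}v_k$ on $\Sigma$, which is trivially true for $k=0$. Apply Lemma \ref{compare} to $\nabla=\Delta$. By the hypothesis on $\Sigma$ we have $t_{k+1}\le e$, so $w\equiv_{t_{k+1}}v_k\equiv_{t_{k+1}}v_{k+1}$ on $\Sigma$. Induction and $t_{N+1}=1$ give the claim.
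\end{proof}

\begin{Remark}
The number $N$ of nonzero members of the chain cannot be lowered. Let $H=\{0=h_0<h_1<\dots<h_N<1\}$ and $\Sigma=\{h_1,\dots,h_N\}$. Here $t\rhd x$ is $1$ for $t\le x$ and is $t$ otherwise. So the condition $\Delta_\Sigma h_{i-1}\le h_i\rhd h_{i-1}=h_i$ forces $h_i$ to belong to the chain, for each $i\ge1$.
\end{Remark}

The proof of Theorem \ref{local} is purely equational, and so it can be read syntactically. Fix a usual presentation of \IPC\ by axiom schemata and modus ponens. We obtain \KM\ by adding the schemata $A\to\Delta A$, $(\Delta A\to A)\to A$ and $\Delta A\to(B\rhd A)$. The \emph{size} of a derivation is the number of distinct subformul\ae\ occurring in it. This is its size when formul\ae\ are stored as circuits, the measure that corresponds to extended Frege systems; see \cite{Jerabek}.

\begin{Theorem}\label{cubic}
Let $R$ be any set of $\Delta$-free axiom schemata and finitary schematic rules. If a $\Delta$-free formula has a derivation of size $N$ in $\KM+R$ from some $\Delta$-free hypotheses, then it has a $\Delta$-free derivation of size $O(N^3)$ in $\IPC+R$ from the same hypotheses. The implied constant does not depend on $R$.
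\end{Theorem}
\begin{proof}
Let $\Sigma$ be the set of subformul\ae\ of the derivation. Treating propositional variables as constants, read \eqref{rec} as a definition of $\Delta$-free formul\ae\ $t_{k+1}$ and $v_k(A)$, for $k\le N$ and $A\in\Sigma$. Each of these $O(N^2)$ formul\ae\ is built from earlier ones with $O(N)$ connectives.

Replace every line $A$ by $v_N(A)$. The map $v_N$ fixes $\Delta$-free formul\ae\ and commutes with the intuitionistic connectives. So it preserves the hypotheses, the conclusion, and instances of the axioms and rules of $\IPC+R$. It remains to derive in \IPC\ the images of the at most $N$ modal axioms, and the proof of Theorem \ref{local} does this.

Count that proof in elementary steps, each an instance of one of finitely many derived rules of \IPC\ and so adding a bounded number of subformul\ae. For each pair $(k,A)$, the induction step for \eqref{stable} with $l=N$ and the induction step of Lemma \ref{compare} take $O(N)$ steps, since all meets involved have at most $N+1$ members. For each $k$, the two inequalities between $e$ and $t_{k+1}$ take $O(N)$ steps. Each of the $O(N^3)$ instances of \eqref{threshold} takes a bounded number of steps, and $t_{N+1}=1$ follows in $O(N^2)$ more. Finally, each modal axiom takes $O(N)$ steps. The total is $O(N^3)$.
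\end{proof}

\section{The embedding}\label{embedding}

Let $I$ be the set of all fragments over $H$. For a term $s$ put $I_s=\{\Sigma\in I\mid s\in\Sigma\}$. These sets have the finite intersection property, so they generate a proper filter $\sF_0$ on $I$. Call a proper filter on $I$ \emph{fine} if it contains $\sF_0$.

\begin{Definition}
Let $\sF$ be a fine filter. Form the reduced product $\prod_{\Sigma\in I}(H,\Delta_\Sigma)/\sF$. Its Heyting reduct is the reduced power $H^I/\sF$, into which $H$ embeds diagonally. We denote by $K_\sF(H)$ the subalgebra generated by $H$ under the Heyting operations and $\Delta$.
\end{Definition}

Thus $K_\sF(H)$ consists of the classes $[s]$ of the families $(v_\Sigma(s))_{\Sigma\in I}$, where $s$ runs over the terms.

\begin{Theorem}\label{main}
For every Heyting algebra $H$ and every fine filter $\sF$, the algebra $K_\sF(H)$ is an enrichment of $H$. Moreover,
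\begin{itemize}
\item[(a)] it satisfies all quasi-identities with constants from $H$ that hold in $H$;
\item[(b)] it has the same cardinality as $H$, and the embedding preserves every $\Delta a$ that exists in $H$;
\item[(c)] if $\sF$ is an ultrafilter, then $H$ is existentially closed in $K_\sF(H)$.
\end{itemize}
\end{Theorem}
\begin{proof}
By Theorem \ref{local}, the first two conditions in \eqref{ax} hold in every coordinate, and the third holds for $y=[s]$ in every coordinate from $I_s\in\sF$. So $K_\sF(H)$ is a \KM-algebra.

Quasi-identities pass to reduced powers and to subalgebras, which gives (a). Universal sentences pass to ultrapowers and to subalgebras, which gives (c).

If $b=\Delta a$ in $H$, then $b$ is dense over $a$ and $b\le y\rhd a$ is an identity with constants. By (a), the same is true in $K_\sF(H)$, so $b=\Delta a$ there. In particular $K_\sF(H)=H$ when $H$ is finite. When $H$ is infinite there are only $|H|$ terms.
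\end{proof}

\begin{Corollary}\label{universal}
Every Heyting algebra has an enrichment with the same universal theory. Hence every universal class of Heyting algebras consists of the subalgebras of those of its members that are reducts of \KM-algebras.
\end{Corollary}

Universal classes correspond to systems of multiple-conclusion rules; see \cite{Stronkowski}, and \cite{BC} for such systems over \KM. So the corollary says that \KM\ is conservative over every superintuitionistic system of this kind.

\begin{Remark}
By (c), even the $\exists\forall$-sentences true in $H$ remain true in the enrichment. This cannot be extended to $\forall\exists$-sentences. The sentence ``strictly below every dense element there is a dense element'' holds in the chain $[0,1]$ and fails in every \KM-algebra.
\end{Remark}

The algebra $K_{\sF_0}(H)$ involves no choices, and it can be characterized abstractly.

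\begin{Proposition}\label{initial}
Let $f:H\to L$ be a Heyting homomorphism into a \KM-algebra. Suppose that all identities with constants that hold in $H$ hold in $L$, the constants being interpreted through $f$. Then $f$ extends to a unique homomorphism of \KM-algebras $K_{\sF_0}(H)\to L$. In particular, every automorphism of $H$ extends uniquely to $K_{\sF_0}(H)$.
\end{Proposition}
\begin{proof}
Let $w(s)$ be the value of a term $s$ in $L$. We have to show that $[s]=[s']$ implies $w(s)=w(s')$. If $[s]=[s']$, there is a fragment $\Sigma_0=\{s_1,\dots,s_n\}$ containing $s$ and $s'$ such that $v_\Sigma(s)=v_\Sigma(s')$ for all fragments $\Sigma\supseteq\Sigma_0$.

Run the recursion \eqref{rec} formally on the list $s_1,\dots,s_n,x_1,\dots,x_n$, where the $x_i$ are indeterminates treated as constants. This expresses $v_{2n}(s)$ and $v_{2n}(s')$ as polynomials $p(x_1,\dots,x_n)$ and $p'(x_1,\dots,x_n)$ over $H$. Repetitions in the list and surplus steps do not affect the recursion. So for $h_1,\dots,h_n\in H$ and $\Sigma=\Sigma_0\cup\{h_1,\dots,h_n\}$ we get
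\[
p(h_1,\dots,h_n)=v_\Sigma(s)=v_\Sigma(s')=p'(h_1,\dots,h_n).
\]
Thus $p=p'$ holds in $H$, and therefore in $L$. By Corollary \ref{exact}, applied in $L$, the values of $p$ and $p'$ at $x_i=w(s_i)$ are $w(s)$ and $w(s')$.

The last assertion follows from the first together with Theorem \ref{main}(a).
\end{proof}

\section{Symmetries of enrichments}\label{symmetry}

We now show that the symmetry in Proposition \ref{initial} cannot be combined with Corollary \ref{universal}.

Let $P$ be the poset with points $m_0,m_1,r$ and $p_i,q_i$ for $i\in\mathbb Z$, whose order is generated by
\[
r<q_i,\qquad q_i<p_j\ \text{ for }j\le i,\qquad p_j<m_{j\bmod2}.
\]
Let $E$ be the subalgebra of $\Up(P)$ generated by the sets
\[
u_c=\{m_c\}\cup\{p_i\mid i\bmod2=c\}\quad(c=0,1),\qquad d_i=P\setminus{\downarrow}p_i\quad(i\in\mathbb Z),\qquad\omega=P\setminus\{r\}.
\]
This is a countable algebra of depth $4$. It is subdirectly irreducible, since $\omega$ is its greatest element other than $1$. The shift $i\mapsto i+1$ induces an automorphism $\gamma$ of $E$ interchanging $u_0$ and $u_1$.

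Every $U\in E$ has the following property: if $m_c\in U$, then $u_c\setminus U$ is finite. Indeed, the generators have it, and it passes to unions and intersections. If $m_c\in U\to U'$, then either $m_c\notin U$, in which case $u_c\subseteq U\to U'$, or $m_c\in U'\subseteq U\to U'$. A dense $d\in E$ contains $m_0$ and $m_1$, so the set
\[
S(d)=\{i\in\mathbb Z\mid p_i\notin d\}
\]
is finite. We will detect the parity of its least element.

For variables $x,y$ put $x_0=\neg x$, $x_1=\neg\neg x$, $\hat x=x_0\lor x_1$, $\hat y=y\lor\neg y$, and
\[
\beta_c=(x_c\to\hat y)\to\bigl(\hat x\lor(x_{1-c}\to\hat y)\bigr)\qquad(c=0,1).
\]
For a dense element $d$ of an extension of $E$, let $\beta_c(d)$ be the value of $\beta_c$ at $x=u_1$, $y=d$. Under this substitution $x_c=u_c$, $\hat y=d$, and $\hat x$ is $u:=u_0\lor u_1$.

\begin{Lemma}\label{parity}
\begin{itemize}
\item[(a)] If $d\in E$ is dense, $S(d)\ne\varnothing$, and $\min S(d)$ has parity $c$, then $\beta_c(d)=1$ and $\beta_{1-c}(d)\ne1$.
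\item[(b)] The algebra $E$ satisfies the identities
\begin{equation}\label{ids}
\beta_0\lor\beta_1=1,\qquad\beta_0\land\beta_1\le(\hat x\to\hat y)\lor(z\rhd\hat x).
\end{equation}
\item[(c)] Let $E\subseteq K\in\V(E)$, and let $\eps\le d_0$ be a dense element of $K$. Then $\beta_0(\eps)\lor\beta_1(\eps)=1$ and $\beta_0(\eps)\land\beta_1(\eps)\ne1$.
\end{itemize}
\end{Lemma}
\begin{proof}
(a) Let $i=\min S(d)$. A point lies in $u_c\to d$ exactly when it is below no $p_j$ with $j\in S(d)$ of parity $c$, and likewise for $1-c$. A point outside $u$ which is below some $p_j$ with $j\in S(d)$ is also below $p_i$. Hence $u_c\to d\le u\lor(u_{1-c}\to d)$, that is, $\beta_c(d)=1$. The point $q_i$ lies in $u_{1-c}\to d$ but not in $u\lor(u_c\to d)$, so $\beta_{1-c}(d)\ne1$.

(b) The only negations in $E$ are $0$, $u_0$, $u_1$ and $1$. If $\neg x$ is $0$ or $1$, then $\hat x=1$ and both identities are trivial. By their symmetry in $x_0$ and $x_1$, we may therefore assume $x_c=u_c$ for $c=0,1$. If $S(\hat y)$ is empty, then $\beta_0$, $\beta_1$ and $\hat x\to\hat y$ all equal $1$. Otherwise (a) gives $\beta_0\lor\beta_1=1$ and $\beta_0\land\beta_1\le\omega$. Finally $\omega\le z\rhd u$ for every $z$, because all points strictly above a point $q_i$ lie in $u$.

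(c) Apply \eqref{ids} in $K$ with $x=u_1$, $y=\eps$, $z=\omega$. The right hand side of the inequality is at most $(u\to d_0)\lor(\omega\rhd u)$, which is $\omega$.
\end{proof}

\begin{Proposition}\label{noshift}
Let $K\supseteq E$ be a well-connected Heyting algebra with a least dense element, and suppose that $\gamma$ extends to an automorphism of $K$. Then $K\notin\V(E)$.
\end{Proposition}
\begin{proof}
The least dense element $\eps$ is below $d_0$ and is fixed by the automorphism. So the automorphism interchanges $\beta_0(\eps)$ and $\beta_1(\eps)$. If $K\in\V(E)$, then one of these elements is $1$ by Lemma \ref{parity}(c) and well-connectedness. Hence both are $1$, contradicting the same lemma.
\end{proof}

So $\gamma$ extends to no enrichment with the universal theory of $E$. Likewise $K_{\sF_0}(E)$ is not well-connected, so Theorem \ref{main}(c) fails for $\sF_0$. The groups for which no such obstruction arises can be determined exactly.

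\begin{Theorem}\label{groups}
For a group $G$ the following are equivalent:
\begin{itemize}
\item[(i)] $G$ is locally finite;
\item[(ii)] every action of $G$ on a Heyting algebra $H$ extends to an enrichment in which $H$ is existentially closed;
\item[(iii)] every action of $G$ on a Heyting algebra $H$ extends to an enrichment with the same universal theory as $H$.
\end{itemize}
\end{Theorem}
\begin{proof}
(i)$\Rightarrow$(ii). The group acts on terms through their constants, and hence on fragments. The recursion \eqref{rec} uses no ordering of $\Sigma$, so $g\,v_\Sigma(s)=v_{g\Sigma}(gs)$. By (i), the sets $I_s$ together with the sets $\{\Sigma\mid g\Sigma=\Sigma\}$, $g\in G$, have the finite intersection property. Let $\sF$ be an ultrafilter containing all of them. The coordinatewise action of $G$ on $H^I/\sF$ then satisfies $g[s]=[gs]$, so it restricts to $K_\sF(H)$. It commutes with $\Delta$ there, since $\Delta$ is determined by the Heyting structure.

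(ii)$\Rightarrow$(iii) is clear.

(iii)$\Rightarrow$(i). We may assume that $G$ is infinite. Let $\Omega$ be the set of its finite nonempty subsets. Let $Q$ be the poset with points $m,n,n',o$, points $p_g,e_g$ for $g\in G$, and points $f_T,k_T$ for $T\in\Omega$, whose order is generated by
\begin{gather*}
n'<n,\qquad p_g<m,\qquad e_g<p_g,\qquad e_g<n,\qquad f_T<o,\qquad k_T<f_T,\\
f_T<p_g\ \text{ for }g\notin T,\qquad k_T<e_g\ \text{ for }g\in T.
\end{gather*}
Let $H$ consist of the upper sets which either omit $m$ or contain all but finitely many $p_g$. The argument given for $E$ shows that $H$ is a subalgebra of $\Up(Q)$. The group $G$ acts on it by left translation of the indices. Let $K$ be an enrichment as in (iii).

Put $a=\{m\}\cup\{p_g\mid g\in G\}$, $b=\{n,n'\}$ and $c=\{o\}$. These are the three atoms of the Boolean algebra of regular elements of $H$. Their principal ideals in $H$ have infinitely many, three and two elements respectively. So $(a,b,c)$ is the only triple of pairwise disjoint regular elements whose principal ideals have at least four, three and two elements. This is an existential condition, so $(a,b,c)$ satisfies it in $K$ too. Consequently every universal sentence with the constants $a,b,c$ that holds in $H$ holds in $K$.

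Let $W=\neg b\lor\neg c=Q\setminus\{k_T\mid T\in\Omega\}$, and consider the polynomials
\[
\lambda(d)=\bigl(\neg c\land(a\to d)\bigr)\to(a\lor b),\qquad\nu(d)=\neg b\to(a\rhd d),\qquad\mu(d)=W\lor\bigl(\lambda(d)\land\nu(d)\bigr).
\]
Let $d\in H$ be dense with $a\not\le d$, so that $S=\{g\mid p_g\notin d\}$ belongs to $\Omega$. The points of $\neg c\setminus(a\lor b)$ above $k_T$ are the $e_g$ with $g\in T$, and $e_g\in a\to d$ iff $g\notin S$. Hence $k_T\in\lambda(d)$ iff $T\subseteq S$. The points of $\neg b\setminus a$ above $k_T$ are $o$ and $f_T$. The first lies in $a\to d$, and the second does iff $S\subseteq T$. Hence $k_T\in\nu(d)$ iff $S\subseteq T$. Thus $\mu(d)=W\cup\{k_S\}$, and $H$ satisfies the universal sentence
\[
\text{``if $d$ is dense and $a\not\le d$, then $\mu(d)$ covers $W$''.}
\]

In $K$ this applies to $d=\Delta0$, because $\Delta0$ is below each of the dense elements $Q\setminus{\downarrow}p_g$. For $A\subseteq\Omega$ put $W_A=W\cup\{k_T\mid T\in A\}\in H$. Then $A\mapsto W_A\land\mu(\Delta0)$ is a homomorphism of bounded lattices from the power set of $\Omega$ to the two-element interval $\{W,\mu(\Delta0)\}$. So
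\[
\sU=\{A\subseteq\Omega\mid\mu(\Delta0)\le W_A\}
\]
is an ultrafilter. It is $G$-invariant, since $G$ fixes $\mu(\Delta0)$.

We conclude with Kat\v etov's three-set argument \cite{Katetov}. Given $g\in G$, colour the nontrivial cycles of $g$ on $\Omega$, finite or infinite, with three colours so that neighbours get different colours. Each colour class $A$ satisfies $A\cap gA=\varnothing$, so it is not in $\sU$. Hence the set of fixed points of $g$ is in $\sU$. Any finitely many elements of $G$ therefore fix a common $T\in\Omega$, and the subgroup they generate lies in the finite set $TT^{-1}$.
\end{proof}

\begin{Remark}
The ultrafilter $\sU$ is obtained from $K$ without using the action or any choice. It contains $\{T\mid g\in T\}$ for each $g$, since $\nu(\Delta0)\le\nu(Q\setminus{\downarrow}p_g)$, so it is nonprincipal. For $G=\mathbb Z$ we see that Corollary \ref{universal} implies the existence of a nonprincipal ultrafilter on a countable set. By \cite{Feferman}, the latter is not provable in $\mathsf{ZF}$, if $\mathsf{ZF}$ is consistent. So some choice is indispensable in Corollary \ref{universal}.
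\end{Remark}

\section{Relation to the earlier constructions}\label{relation}

Let $\Spec H$ be the poset of prime filters of $H$, and let $\sigma:H\to\Up(\Spec H)$ be the Stone embedding. For $a\in H$ let $\sigma(a)_+$ be the set of those $\fp$ for which every prime filter strictly above $\fp$ contains $a$. Muravitsky \cite{Muravitsky} considers the subalgebra $\delta[H_a]$ generated by $\sigma(H)$ and $\sigma(a)_+$, and the subalgebra $\delta[H]$ generated by $\sigma(H)$ and all the $\sigma(a)_+$. His enrichment $\vec H$ is the union of the chain $H\subseteq\delta[H]\subseteq\delta[\delta[H]]\subseteq\cdots$.

Jibladze and Kuznetsov \cite[Theorem 3.1]{JK} start from the algebra of polynomial functions $\sD_a(H)\to H$. They factor it by the filter generated by the functions $d\mapsto(d\to\eta(d))$, where $\eta$ is a polynomial function with values in $\sD_a(H)$. The quotient $H\brk{\Delta(a)}$ is an extension of $H$ lying in $\V(H)$. The class of $d\mapsto d$ is $\Delta a$ in it, and every $\Delta b$ existing in $H$ is preserved.

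\begin{Theorem}\label{notiso}
For $H=E$ and $a=0$, the algebra $\delta[H_a]$ does not belong to $\V(H)$, and hence neither does $\vec H$. So $\delta[H_a]$ is not isomorphic to $H\brk{\Delta(a)}$, and $\vec H$ is not isomorphic to any algebra obtained from $H$ by iterating the extensions of \cite{JK} and taking direct limits.
\end{Theorem}
\begin{proof}
The poset $\Spec E$ has the least element $\{1\}$, so all subalgebras of $\Up(\Spec E)$ are well-connected. The set $\sigma(0)_+$ consists of the maximal points, so it is the least dense upper set. The automorphism of $\Up(\Spec E)$ induced by $\gamma$ fixes this set, and therefore restricts to $\delta[H_a]$. Now apply Proposition \ref{noshift}.
\end{proof}

The proof shows that one of the identities \eqref{ids} fails at $x=\sigma(u_1)$, $y=\sigma(0)_+$, $z=\sigma(\omega)$, although it holds when $y$ is replaced by any $\sigma(d)$ with $d\in E$. This also refutes the statement left open in \cite[\S5]{JK}, that a formula refuted with $\sigma(a)_+$ and parameters from $\sigma(H)$ can be refuted with some $\sigma(d)\supseteq\sigma(a)_+$ in place of $\sigma(a)_+$. The depth of our example is the least possible.

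\begin{Proposition}
If $H$ has depth at most $3$, then $\vec H\in\V(H)$.
\end{Proposition}
\begin{proof}
The bound on depth is equational, so it suffices to show that $\delta[H]\in\V(H)$. Suppose that a formula $\varphi$ fails at a point $\fp\in\Spec H$ when its variables take the values $\sigma(a_1)_+,\dots,\sigma(a_n)_+,\sigma(h_1),\dots,\sigma(h_l)$. It is enough to find $b_1,\dots,b_n\in H$ such that $\varphi$ still fails at $\fp$ when each $\sigma(a_i)_+$ is replaced by $\sigma(b_i)$.

By the \emph{type} of a point we mean the set of subformul\ae\ of $\varphi$ true at it. Let $Z$ be a finite set consisting of $\fp$ and of points strictly above $\fp$ which represent all types occurring there. If $\fq\notin\sigma(a_i)_+$, some $\fq'\supsetneq\fq$ omits $a_i$, and then $y\rhd a_i\notin\fq$ for any $y\in\fq'\setminus\fq$. Choose a finite set $Y\subseteq H$ which is closed under $\neg$, contains the $h_j$, and contains such a $y$ for each $i$ and each $\fq\in Z\setminus\sigma(a_i)_+$. Put $b_i=\bigwedge_{y\in Y}(y\rhd a_i)$. Then $\sigma(a_i)_+\subseteq\sigma(b_i)$, and the old and new valuations agree on $Z$ and on all maximal points.

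Let $\fq\supsetneq\fp$. All points strictly above $\fq$ are maximal. So if the valuations agree at $\fq$, its type is unchanged. If they do not, then for some $i$ we have $b_i\in\fq$, while some maximal $\fq'\supsetneq\fq$ omits $a_i$. This forces $Y\cap\fq'\subseteq\fq$, so $\fq$ contains $y$ or $\neg y$ for each $y\in Y$. Hence $\fq$ contains all of $b_1,\dots,b_n$, and the new valuation is constant on ${\uparrow}\fq$. The new type of $\fq$ is then the type of $\fq'$, which is unchanged.

Thus the same types occur strictly above $\fp$ under both valuations. As the valuations agree at $\fp$, induction on subformul\ae\ shows that the type of $\fp$ is unchanged.
\end{proof}

Finally, the algebra $E$ shows that the extensions of \cite{JK} depend on the order in which they are made.

\begin{Proposition}\label{order}
There is no isomorphism between $E\brk{\Delta(u_1)}\brk{\Delta(u_0)}$ and $E\brk{\Delta(u_0)}\brk{\Delta(u_1)}$ that is the identity on $E$.
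\end{Proposition}
\begin{proof}
We first make a general observation. Let $\eta$ be a polynomial over $H$, let $d'\in\sD_a(H)$, and suppose that $\eta(d)=1$ for all $d\le d'$ in $\sD_a(H)$. Then $\eta(\Delta a)=1$ in $H\brk{\Delta(a)}$. Indeed, for every $d\in\sD_a(H)$ we have $d\equiv_{d\to d'}d\land d'$, and therefore $d\to d'\le\eta(d)$.

Let $e=\eta(\Delta u_1)$ be any dense element of $E\brk{\Delta(u_1)}$. Then $\Delta u_1\land e=\Delta u_1\land e'$, where $e'=\eta(1)\in E$, and so $e'$ is dense. Choose an even $i$ smaller than all members of $S(e')$. We have $d_i\in\sD_{u_1}(E)$, since $u_1\subseteq d_i$ and every point outside $u_1$ is below $m_0\in d_i\setminus u_1$. For $d\le d_i$ in $\sD_{u_1}(E)$, the set $S(d)$ contains $i$ and consists of even numbers. So $\min S(d\land e')$ is even, and $\beta_0(d\land e')=1$ by Lemma \ref{parity}(a). By the observation, $\beta_0(\Delta u_1\land e)=1$.

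Applying the observation once more, now in the variable $e$, we see that $\eps=\Delta u_1\land\Delta u_0$ satisfies $\beta_0(\eps)=1$ in the first algebra. By symmetry, the corresponding element satisfies $\beta_1(\eps)=1$ in the second. An isomorphism over $E$ would make both equalities hold in one algebra. As $\eps$ is dense and $\eps\le d_0$, this contradicts Lemma \ref{parity}(c).
\end{proof}

Thus \cite[Corollary 4.2]{JK}, which is used there to arrange the one-step extensions into a directed system, does not hold as stated. In its proof, the second use of \cite[Proposition 4.1]{JK} requires the identities with constants from $H\brk{\Delta(a)}$, whereas only those with constants from $H$ are available. The algebraic proof of the embedding theorem in \cite{JK} survives, since the one-step extensions can be made along a well-ordering. An enrichment independent of any ordering is provided by $K_{\sF_0}(H)$.

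\end{document}
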